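\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cU}{{\cal U}}

\begin{document}

\title{A short proof of the game-theoretic law of the iterated logarithm
with quadratic and stronger hedges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Miyabe and Takemura's law of the
iterated logarithm. For the validity Skeptic buys a mixture of martingales
of finite total mass, and for the sharpness he sells a mixture of the same
martingales of infinite total mass.
\end{abstract}

\section{Background and the main result}

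Let $S_n$ be the $n$th partial sum of independent centered random variables,
and let $A_n$ be its variance. Kolmogorov's law of the iterated logarithm
(LIL) \cite{Kol29} states that
\[
\limsup_{n\to\infty}\frac{S_n}{\sqrt{2A_n\ln\ln A_n}}=1\quad\mbox{a.s.},
\]
provided that $A_n\to\infty$ and the summands have deterministic bounds of
order $o(\sqrt{A_n/\ln\ln A_n})$. Stout \cite{Sto70} extended it to martingales.

Shafer and Vovk \cite[Chapter 5]{SV01} proved a game-theoretic version. For
the lower bound, their protocol requires a bound on each outcome to be
announced in advance. Miyabe and Takemura \cite{MT13} removed this requirement
by offering Skeptic a hedge $h$ that grows faster than the square.
Their game is the following.

\begin{quote}
{\sc Unbounded Forecasting with Quadratic and Stronger Hedges} (UFQSH)\\
\textbf{Protocol}: $\cK_0:=1$, and in each round $n=1,2,\ldots$\\
\hspace*{5mm}Forecaster chooses $m_n\in\mathbb{R}$ and $v_n,w_n\ge0$;\\
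\hspace*{5mm}Skeptic chooses $M_n,V_n,W_n\in\mathbb{R}$;\\
\hspace*{5mm}Reality chooses $x_n\in\mathbb{R}$;\\
\hspace*{5mm}$\cK_n:=\cK_{n-1}+M_n(x_n-m_n)+V_n((x_n-m_n)^2-v_n)$\\
\hspace*{25mm}${}+W_n(h(x_n-m_n)-w_n)$.
\end{quote}

Forecaster is required to be \emph{coherent}: whatever Skeptic chooses, Reality
has a move for which $\cK_n\le\cK_{n-1}$. A \emph{path} is an infinite sequence
of moves of Forecaster and Reality. Skeptic \emph{can force} an event if he has
a strategy for which $\cK_n\ge0$ always, and $\cK_n\to\infty$ on every path
outside the event. If he can force each of finitely many events, he can force
their intersection by averaging the strategies.

\begin{assumption}\label{as:h}
The hedge $h$ is an even $C^2$ function with $h(0)=h'(0)=h''(0)=0$.
On $[0,\infty)$ its second derivative is concave, strictly increasing
and unbounded.
\end{assumption}

Write
\[
S_n=\sum_{i=1}^n x_i,\quad A_n=\sum_{i=1}^n v_i,\quad
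\ell_n=\ln\ln A_n,\quad b_n=\sqrt{A_n/\ell_n}.
\]
The last two formulas are used when $A_n\ge16$. While $A_n<16$, in particular
for $n=0$, we set $b_n=1$. This makes $b_n$ positive and non-decreasing,
and it concerns only finitely many rounds when $A_n\to\infty$.

\begin{theorem}[Theorem 1.4 in \cite{MT13}]\label{th:main}
Under Assumption \ref{as:h}, Skeptic can force in UFQSH that
\begin{equation}\label{eq:hyp}
A_n\to\infty\quad\mbox{and}\quad\sum_n\frac{w_n}{h(b_n)}<\infty
\end{equation}
together imply
\[
\limsup_{n\to\infty}\frac{S_n-\sum_{i=1}^n m_i}{\sqrt{2A_n\ln\ln A_n}}=1.
\]
\end{theorem}

The purpose of this paper is a simpler proof. The theorem follows from
Lemma \ref{lem:good}, Proposition \ref{pr:upper} (validity) and
Proposition \ref{pr:lower} (sharpness), whose proofs use only calculus.

The proof in \cite{MT13} reduces the validity to a theorem of \cite{SV01}.
For the sharpness it follows the plan of \cite{SV01}. Time is cut into cycles,
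and in each cycle Skeptic trades a combination of three approximately
exponential martingales. The combination is kept positive by three stopping
times and a hierarchy of constants, and the validity for $-S_n$ is used to join
the cycles. Sasai, Miyabe and Takemura \cite{SMT14,SMT19} later proved the
finer Erd\H{o}s--Feller--Kolmogorov--Petrowsky test in games where the outcomes
are bounded in advance. They combine two processes instead of three, but they
keep the cycles and the balancing of bought and sold processes.

Here Skeptic simply sells one family of martingales $\cL(\kappa)$, all at time
zero and with infinite total weight, and buys each one back when $\kappa b_n$
is about to exceed $4$. If $S_n$ eventually stays below $\sqrt{2A_n\ln\ln A_n}$,
then his loss on the open positions is bounded, while the positions he closes
are almost worthless. So his profit tends to infinity. This argument has no
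cycles, no balancing, no truncation of $x_n$ and no small parameters,
and it does not use the validity.

Several ingredients come from earlier work. Products of quadratic factors such
as $\cL(\kappa)$ are used in \cite{SV01,MT13}, and the function
$\ln(1+t+t^2/2)$ is also familiar from Catoni \cite{Cat12}. Proposition
\ref{pr:h} and the bet in Lemma \ref{lem:good} are from \cite{MT13}, and we
prove them again. Lemma \ref{lem:credit} uses the accounts with initial
capitals $1,2,\ldots$ of \cite{MT12}. It is a relative of the classical fact
that a martingale with bounded increments cannot tend to infinity with positive
probability. The proof of the validity, including its mixing measure, is the
method of mixtures of Robbins and Siegmund \cite{RS70}. Mixtures serve the same
purpose in \cite{SMT14,SMT19}, and Balsubramani \cite{Bal26} discusses the link
between finiteness of the mixing measure and the integral test. For the Wiener
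process there is also a martingale proof of the LIL by Krylov \cite{Kry95},
which we have not compared with ours. The step we believe to be new is the
proof of the sharpness in Section \ref{sec:lower}.

\section{Facts and proofs}

Assumption \ref{as:h} is in force throughout. Replacing $x_n$ by $x_n-m_n$,
we may take $m_n=0$.

\subsection{Two properties of the extra hedge}

Put $\rho(t)=\min(t^2,|t|^3)$.

\begin{proposition}\label{pr:h}\
\begin{enumerate}
\item $\rho(x/b)\le h(x)/h(b)$ for all $x\in\mathbb{R}$ and $b>0$.
\item $h(\sqrt{v_n})\le w_n$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $0\le c\le1$ and $y\ge0$. Concavity and monotonicity give
$ch''(y)\le h''(cy)\le h''(y)$. Multiplying by $c^2$ and integrating twice
from $0$, we get
\[
c^3h(y)\le h(cy)\le c^2h(y).
\]
If $|x|\le b$, use the left inequality with $y=b$ and $c=|x|/b$.
Otherwise use the right one with $y=|x|$ and $c=b/|x|$.

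(ii) We may assume $v_n>0$. The function $y\mapsto h(\sqrt y)$ is convex,
since its derivative $\frac12\int_0^1h''(s\sqrt y)\,ds$ is increasing.
So for some $c$ we have $h(x)\ge h(\sqrt{v_n})+c(x^2-v_n)$ for all $x$.
The move $(M_n,V_n,W_n)=(0,-c,1)$ then gains at least $h(\sqrt{v_n})-w_n$
whatever Reality does. By coherence this number is not positive.
\end{proof}

\subsection{Betting on credit}

By a \emph{martingale} we mean the capital process $\cG$ of a strategy of
Skeptic, with any initial capital and with negative values allowed. Let
$\underline{\cG}_n$ be the infimum of $\cG_n$ over $x_n\in\mathbb{R}$, all
earlier moves being fixed. Skeptic knows $\underline{\cG}_n$ when he moves in
round $n$.

\begin{lemma}\label{lem:credit}
For every martingale $\cG$, Skeptic can force
\begin{equation}\label{eq:credit}
\inf_n\underline{\cG}_n>-\infty\ \Rightarrow\ \sup_n\cG_n<\infty.
\end{equation}
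\end{lemma}

\begin{proof}
We may assume $\cG_0=0$. For $j=1,2,\ldots$, account $j$ starts with capital
$j$ and copies the moves of $\cG$. It stops for good just before the first
round $n$ in which $\underline{\cG}_n<-j$ or $\cG_{n-1}\ge2^j$. Its capital is
therefore never negative. Skeptic gives account $j$ the weight $2^{-j-1}$.
His initial capital is $\sum_j j2^{-j-1}=1$, and each of his moves is the move
of $\cG$ multiplied by a number in $[0,1/2]$.

If \eqref{eq:credit} fails, then every account with $j$ large enough eventually
stops with capital at least $2^j$. From then on it contributes at least $1/2$
to $\cK_n$. Hence $\cK_n\to\infty$.
\end{proof}

Call a path \emph{good} if
\[
A_n\to\infty\quad\mbox{and}\quad H:=\sum_n\frac{h(x_n)+w_n}{h(b_n)}<\infty.
\]

\begin{lemma}\label{lem:good}
Skeptic can force that a path satisfying \eqref{eq:hyp} is good.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:credit} to $\cG_n=\sum_{i\le n}(h(x_i)-w_i)/h(b_i)$,
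for which $\underline{\cG}_n\ge-\sum_{i\le n}w_i/h(b_i)$.
\end{proof}

\subsection{Approximately exponential martingales}

For $0<\kappa\le1/16$ define
\[
\cL_n(\kappa)=\prod_{i=1}^n\frac{1+\kappa x_i+\kappa^2x_i^2/2}{1+\kappa^2v_i/2},
\qquad\cL_0(\kappa)=1.
\]
This process is positive on every path. It is a martingale, because
\begin{equation}\label{eq:step}
\cL_n(\kappa)-\cL_{n-1}(\kappa)
=\frac{\cL_{n-1}(\kappa)}{1+\kappa^2v_n/2}
\left(\kappa x_n+\frac{\kappa^2}{2}(x_n^2-v_n)\right).
\end{equation}

\begin{lemma}\label{lem:approx}
On a good path the following hold.
\begin{enumerate}
\item If $A_n\ge16$ and $u:=\kappa b_n\le4$, then
\[
\left|\ln\cL_n(\kappa)-\Bigl(u\frac{S_n}{b_n}-\frac{u^2}{2}\ell_n\Bigr)\right|
\le16Hu.
\]
\item $b_n/b_{n-1}\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For all real $t$,
\begin{equation}\label{eq:logs}
|\ln(1+t+t^2/2)-t|\le\rho(t),\qquad|\ln(1+t^2/2)-t^2/2|\le\rho(t).
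\end{equation}
The first inequality follows by integration, since the derivative of
$t-\ln(1+t+t^2/2)$ is $t^2/(t^2+2t+2)$, which lies between $0$ and
$\min(t^2,2|t|)$. The second follows from $0\le s-\ln(1+s)\le\min(s,s^2)$
for $s\ge0$.

For $i\le n$ we have $\kappa\le u/b_i$, so Proposition \ref{pr:h}(i) gives
\[
\rho(\kappa x)\le\max(u^2,u^3)\,\rho(x/b_i)\le16u\,\frac{h(x)}{h(b_i)}.
\]
By \eqref{eq:logs} and Proposition \ref{pr:h}(ii),
\[
\left|\ln\cL_n(\kappa)-\kappa S_n+\frac{\kappa^2A_n}{2}\right|
\le\sum_{i=1}^n\bigl(\rho(\kappa x_i)+\rho(\kappa\sqrt{v_i})\bigr)\le16Hu.
\]
This is the claim, as $\kappa^2A_n=u^2\ell_n$.

(ii) By Proposition \ref{pr:h}, $\rho(\sqrt{v_n}/b_n)\le w_n/h(b_n)\to0$.
Thus $v_n=o(b_n^2)=o(A_n)$, and for large $n$ we have
$1\le b_n^2/b_{n-1}^2\le A_n/A_{n-1}\to1$.
\end{proof}

We mix these martingales with two measures on $(0,1/16]$:
\[
\pi_p(d\kappa)=q_p(\kappa)\frac{d\kappa}{\kappa},\qquad
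q_p(\kappa)=\frac{1}{\ln(1/\kappa)\,(\ln\ln(1/\kappa))^p},\qquad p=1,2.
\]
The substitution $r=\ln\ln(1/\kappa)$ turns $\pi_p$ into $dr/r^p$.
So $\pi_2$ is finite, while $\pi_1$ has infinite mass near $0$.
The function $q_p$ is increasing and bounded. In any given round both stakes in
\eqref{eq:step} are $O(\kappa)$, so they can be integrated against either
measure to give a legal move. If $A_n\to\infty$, then
$\ln b_n\sim\frac12\ln A_n=\frac12e^{\ell_n}$, and hence for each fixed $c>0$
\begin{equation}\label{eq:q}
q_p(c/b_n)\sim2e^{-\ell_n}\ell_n^{-p}.
\end{equation}
Note also that $\sqrt{2A_n\ln\ln A_n}=\sqrt2\,b_n\ell_n$.

\subsection{Upper bound (validity)}

\begin{proposition}\label{pr:upper}
Skeptic can force that a good path satisfies
\[
\limsup_{n\to\infty}\frac{S_n}{\sqrt{2A_n\ln\ln A_n}}\le1.
\]
\end{proposition}

\begin{proof}
The martingale $\cU_n=\int\cL_n(\kappa)\,\pi_2(d\kappa)$ is always positive,
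so by Lemma \ref{lem:credit} Skeptic can force it to be bounded.
Take a good path on which it is bounded, and fix $c\in(\sqrt2,4]$.
For large $n$ with $S_n\ge0$, restrict the integral to
$\sqrt2\le\kappa b_n\le c$. Lemma \ref{lem:approx}(i) gives
\[
\cU_n\ge q_2\Bigl(\frac{\sqrt2}{b_n}\Bigr)\,\ln\Bigl(\frac{c}{\sqrt2}\Bigr)\,
\exp\left(\sqrt2\,\frac{S_n}{b_n}-\frac{c^2}{2}\ell_n-64H\right).
\]
Taking logarithms, dividing by $2\ell_n$ and using \eqref{eq:q}, we obtain
\[
\frac{S_n}{\sqrt2\,b_n\ell_n}\le\frac12+\frac{c^2}{4}+o(1).
\]
This is trivially true when $S_n<0$. Now let $c\downarrow\sqrt2$.
\end{proof}

\subsection{Lower bound (sharpness)}\label{sec:lower}

The next statement is slightly stronger than Theorem \ref{th:main} requires.

\begin{proposition}\label{pr:lower}
Skeptic can force that a good path satisfies
\[
S_n>\sqrt{2A_n\ln\ln A_n}\quad\mbox{for infinitely many }n.
\]
\end{proposition}

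\subsubsection{Selling an infinite mixture}

Let
\[
I_n=\{\kappa\in(0,1/16]:\kappa b_n\le4\},\qquad
\tau(\kappa)=\sup\{n\ge0:\kappa\in I_n\}.
\]
The intervals $I_n$ decrease, and Skeptic knows $I_n$ when he moves in round
$n$. Integrating the stakes in \eqref{eq:step} over $I_n$ against $\pi_1$ and
reversing their signs gives the martingale
\[
\cN_n=\int\bigl(1-\cL_{\min(n,\tau(\kappa))}(\kappa)\bigr)\,\pi_1(d\kappa).
\]

A large $|x_n|$ can cause a large loss, and we insure against it with the extra
hedge. Let $\kappa\in I_n$ and $t=x_n/b_n$. Both $|t|$ and $t^2$ are at most
$1+\rho(t)$, so \eqref{eq:step} and Proposition \ref{pr:h}(i) give
\[
\frac{\cL_n(\kappa)-\cL_{n-1}(\kappa)}{\cL_{n-1}(\kappa)}
\le\kappa b_n(|t|+2t^2)\le3\kappa b_n\left(1+\frac{h(x_n)}{h(b_n)}\right).
\]
Therefore $\cN_n-\cN_{n-1}\ge-\gamma_n(1+h(x_n)/h(b_n))$, where
\[
\gamma_n=3\int_{I_n}\kappa b_n\,\cL_{n-1}(\kappa)\,\pi_1(d\kappa)
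\]
is finite and does not depend on $x_n$. The insured martingale
\begin{equation}\label{eq:G}
\cG_n=\cN_n+\sum_{i=1}^n\gamma_i\,\frac{h(x_i)-w_i}{h(b_i)}
\end{equation}
thus satisfies, on every path,
\begin{equation}\label{eq:risk}
\underline{\cG}_n\ge\cG_{n-1}-\gamma_n\left(1+\frac{w_n}{h(b_n)}\right).
\end{equation}

\subsubsection{The profit below the boundary}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
Take a good path with $S_n\le\sqrt2\,b_n\ell_n$ for all large $n$.
By Lemma \ref{lem:credit}, it is enough to show that \eqref{eq:credit} fails on
this path for the martingale \eqref{eq:G}. Implied constants may depend on the
path, but not on $n$ or $\kappa$.

For all large $n$ and all $\kappa\in I_n$, Lemma \ref{lem:approx}(i) gives,
with $u=\kappa b_n$,
\begin{equation}\label{eq:key}
\ln\cL_n(\kappa)\le\Bigl(\sqrt2\,u-\frac{u^2}{2}\Bigr)\ell_n+16Hu.
\end{equation}
Since $\sqrt2\,u-u^2/2\le1$, it follows that $\cL_n(\kappa)=O(e^{\ell_n})$
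on $I_n$. Moreover, by \eqref{eq:q},
\begin{equation}\label{eq:mass}
\int_{I_n}\kappa b_n\,\pi_1(d\kappa)=b_n\int_0^{4/b_n}q_1(\kappa)\,d\kappa
\le4q_1(4/b_n)=O\Bigl(\frac{1}{\ell_ne^{\ell_n}}\Bigr).
\end{equation}
As $I_n\subseteq I_{n-1}$ and $\ell_{n-1}\le\ell_n$, these two bounds show that
$\gamma:=\sup_n\gamma_n<\infty$.

\smallskip
\emph{The loss on the open positions is bounded.}
The inequality $y-1\le y\ln y$ for $y>0$ and \eqref{eq:key} give, for large $n$
and $\kappa\in I_n$,
\[
\cL_n(\kappa)-1\le\cL_n(\kappa)\,(\sqrt2\,\ell_n+16H)\,\kappa b_n
=O(\ell_ne^{\ell_n})\,\kappa b_n.
\]
By \eqref{eq:mass}, the contribution of $I_n$ to $\cN_n$ is bounded below.

\smallskip
\emph{The profit on the closed positions tends to infinity.}
The time $\tau=\tau(\kappa)$ is finite and tends to infinity as $\kappa\to0$.
Since $\kappa b_\tau\le4<\kappa b_{\tau+1}$, Lemma \ref{lem:approx}(ii) gives
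$\kappa b_\tau\to4$. At $u=4$ the coefficient of $\ell_n$ in \eqref{eq:key} is
$4\sqrt2-8<0$, so $\cL_{\tau(\kappa)}(\kappa)\to0$ as $\kappa\to0$.
Choose $\kappa_0\in(0,1/16)$ such that $\cL_{\tau(\kappa)}(\kappa)\le1/2$ for
$\kappa\le\kappa_0$. The contribution of $(\kappa_0,1/16]$ to $\cN_n$ is finite
and does not change after round $\tau(\kappa_0)$. Adding the contributions of
$I_n$, $(4/b_n,\kappa_0]$ and $(\kappa_0,1/16]$, we get
\[
\cN_n\ge\tfrac12\,\pi_1\bigl((4/b_n,\kappa_0]\bigr)-O(1)\to\infty.
\]

Consequently $\cG_n\ge\cN_n-\gamma H\to\infty$. By \eqref{eq:risk},
$\underline{\cG}_n\ge\cG_{n-1}-\gamma(1+H)$ is then bounded below.
So \eqref{eq:credit} fails.
\end{proof}

The average of the three strategies from Lemma \ref{lem:good}, Proposition
\ref{pr:upper} and Proposition \ref{pr:lower} forces the event in
Theorem \ref{th:main}, which is now proved.

\section*{Discussion}

Both halves of the LIL come from one comparison. When $S_n$ is on the boundary
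$\sqrt{2A_n\ln\ln A_n}$, the largest $\cL_n(\kappa)$ with $\kappa\in I_n$ is of
order $\ln A_n$, and this is the order of $\ln(1/\kappa)$ for the $\kappa$
concerned. Up to factors $\ln\ln(1/\kappa)$, the weight $1/\ln(1/\kappa)$ is
also the borderline between finite and infinite mass with respect to
$d\kappa/\kappa$.

Assumption \ref{as:h} and coherence were used only through Proposition
\ref{pr:h} and the positivity of $h$ away from $0$. The proof therefore applies
to any hedge and forecasts with these properties, whether or not $h$ is smooth.

\begin{thebibliography}{99}

\bibitem{Bal26}
A.~Balsubramani.
The multiply iterated law of the iterated logarithm: game-theoretic foundations
of sequential detection boundaries. arXiv:2606.28324, 2026.

\bibitem{Cat12}
O.~Catoni.
Challenging the empirical mean and empirical variance: a deviation study.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48:1148--1185, 2012.

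\bibitem{Kol29}
A.~Kolmogoroff.
\"Uber das Gesetz des iterierten Logarithmus.
\emph{Math. Ann.}, 101:126--135, 1929.

\bibitem{Kry95}
N.~V. Krylov.
A martingale proof of the Khinchin iterated logarithm law for Wiener processes.
In \emph{S\'eminaire de Probabilit\'es XXIX}, Lecture Notes in Math. 1613,
pages 25--29. Springer, 1995.

\bibitem{MT12}
K.~Miyabe and A.~Takemura.
Convergence of random series and the rate of convergence of the strong law of
large numbers in game-theoretic probability.
\emph{Stochastic Process. Appl.}, 122:1--30, 2012.

\bibitem{MT13}
K.~Miyabe and A.~Takemura.
The law of the iterated logarithm in game-theoretic probability with quadratic
and stronger hedges.
\emph{Stochastic Process. Appl.}, 123:3132--3152, 2013. arXiv:1208.5088.

\bibitem{RS70}
H.~Robbins and D.~Siegmund.
Boundary crossing probabilities for the Wiener process and sample sums.
\emph{Ann. Math. Statist.}, 41:1410--1429, 1970.

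\bibitem{SMT14}
T.~Sasai, K.~Miyabe and A.~Takemura.
A game-theoretic proof of Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the
iterated logarithm for fair-coin tossing. arXiv:1408.1790, 2014.

\bibitem{SMT19}
T.~Sasai, K.~Miyabe and A.~Takemura.
Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the iterated logarithm for
self-normalized martingales: a game-theoretic approach.
\emph{Ann. Probab.}, 47:1136--1161, 2019.

\bibitem{SV01}
G.~Shafer and V.~Vovk.
\emph{Probability and Finance: It's Only a Game!} Wiley, 2001.

\bibitem{Sto70}
W.~F. Stout.
A martingale analogue of Kolmogorov's law of the iterated logarithm.
\emph{Z. Wahrsch. Verw. Gebiete}, 15:279--290, 1970.

\end{thebibliography}

\end{document}
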